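\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bu}{\overline{u}}
\newcommand{\bH}{\overline{H}}
\newcommand{\om}{\overline{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Interfaces with sign-changing velocity]{Interfaces with sign-changing velocity in random media:\\ a short proof of homogenization and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

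\begin{document}

\begin{abstract}
We consider fronts whose normal velocity is a stationary ergodic field taking both signs. Ciomaga, Souganidis and Tran (2014) stated that the level-set equation homogenizes in each component of the set where the velocity does not vanish, and weakly in the whole space. We show by a planar example that their hypotheses do not suffice. We then give a short proof of all their convergence statements when the travel time from one point grows at most linearly. This condition is much weaker than the estimate on which their argument rests, and it holds in supercritical percolation. In the plane it is necessary for homogenization with a nondegenerate effective Hamiltonian. The proof replaces the travel time by a Lipschitz pseudo-metric on the whole space, at a sublinear cost.
\end{abstract}

\maketitle

{\bf Keywords:} stochastic homogenization, front propagation, non-coercive Hamilton-Jacobi equations, travel time, shape theorem.
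\smallskip

{\bf AMS Classification:} 35B27, 35F21, 49L25, 60K35.

\section{Introduction}

We are concerned with the limit, as $\eps\to0$, of the viscosity solutions of
\begin{equation}\label{eq:HJ}
\begin{cases}
u^\eps_t+a\left(\frac x\eps,\omega\right)|Du^\eps|=0&\text{in }\R^n\times(0,\infty),\\
u^\eps=u_0&\text{on }\R^n\times\{0\},
\end{cases}
\end{equation}
where $u_0$ is uniformly continuous and $a$ is a bounded, Lipschitz, stationary ergodic field which may change sign. The level sets of $u^\eps$ move with normal velocity $a(x/\eps,\omega)$ and are pinned where it vanishes. Each unbounded component $U_i$ of $\{a\ne0\}$ is therefore expected to have its own effective problem
\begin{equation}\label{eq:eff}
\begin{cases}
\bu_{i,t}+\bH_i(D\bu_i)=0&\text{in }\R^n\times(0,\infty),\\
\bu_i=u_0&\text{on }\R^n\times\{0\},
\end{cases}
\end{equation}
and $u^\eps$ should converge weakly to an average of $u_0$ and the $\bu_i$.

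If $\inf a>0$, the problem falls under the periodic theory of Lions, Papanicolaou and Varadhan \cite{LPV} and the random theory of Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT}. A proof based on the metric problem is due to Armstrong and Souganidis \cite{AS}. Periodic velocities of both signs were treated by Cardaliaguet, Lions and Souganidis \cite{CLS}. The random case is the subject of the main theorem of Ciomaga, Souganidis and Tran \cite[Section 2, Theorem 2]{CST}.\footnote{All references to \cite{CST} are to the arXiv text. We have not compared it with the journal version.}

That theorem cannot be proved as it stands. In Theorem \ref{thm:counter} we construct a medium which satisfies its hypotheses and in which $u^\eps$ has no limit, even in the weak sense. What is missing is a bound on the travel time $d$ inside $U_i$. The argument of \cite{CST} relies on the assertion that, for $\eta>0$ and all small $\delta>0$,
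\begin{equation}\label{eq:Lip}
d(x,y)\le\Big(\frac1\delta+\eta\Big)|x-y|\qquad\text{for all }x,y\in U_i^\delta:=U_i\cap\{|a|>\delta\},
\end{equation}
and this does not follow from the hypotheses.\footnote{In \cite[Section 4]{CST} the bound is imposed on a class of subsolutions, and Perron's method is used to show that their supremum solves the metric problem. The last case of that proof applies the bound at a point $y_3$ which need not belong to $U^\delta$.}

We prove all the convergence statements of \cite{CST}, in every dimension, assuming only that $d(z,y)=O(|y|)$ for one point $z$, as $y\to\infty$ in $U_i^\delta$. No moment or mixing condition is required, and the two geometric hypotheses $(S2)$ and $(S3)$ of \cite{CST} are dropped. The growth condition is evidently necessary for the rescaled travel time to have a finite limit, which is the central step of \cite{CST}. In the plane it is also necessary for the convergence of $u^\eps$ in $\eps U_i^\delta$, provided that the effective Hamiltonian vanishes only at the origin (Proposition \ref{prop:nec}).

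One difference remains. Our inf-sup formula for $\bH_i$ ranges over functions which are locally Lipschitz in $U_i$, whereas that of \cite{CST} uses globally Lipschitz functions. We recover the latter formula when \eqref{eq:Lip} holds, and do not claim it otherwise.

The proof is based on the elementary fact that a stationary Lipschitz function is sublinear (Lemma \ref{lem:sub}). We use it twice. The first application shows that $d$ differs by a sublinear error from an explicit stationary Lipschitz pseudo-metric on $\R^n$, to which Kingman's theorem applies directly. The second makes the resulting limit uniform in the starting point. The convergence of $u^\eps$ is then read off from the control formula. This removes the need for Perron's method, the interpolation along rays, the auxiliary time-independent problem and the perturbed test functions of \cite{CST}.

Several ingredients are borrowed. Travel times and reachable sets were used to homogenize fronts by Nolen and Novikov \cite{NN}, Cardaliaguet and Souganidis \cite{CS}, and Jing, Souganidis and Tran \cite{JST}. Our pseudo-metric combines McShane's extension \cite{M} with Fr\'echet's embedding of a metric space by its distance functions. Lemma \ref{lem:sub} is a form of the familiar argument that good points have positive density; see Boivin \cite{B}, Kosygina, Rezakhanlou and Varadhan \cite{KRV}, and Ziesche \cite{Zie}. The passage to the weak limit follows \cite{CLS,CST}. For shape theorems on Bernoulli clusters we refer to Garet and Marchand \cite{GM} and to Cerf and Th\'eret \cite{CT}, who also work with regularized passage times. Bazaes, Mielke and Mukherjee \cite{BMM} study viscous equations on continuum clusters, assuming exponential tails for the intrinsic distance.

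The mechanism of the counterexample, coalescing paths without an asymptotic direction, is that of Chaika and Krishnan \cite{CK} and Bakhtin and Li \cite{BL}. Competing horizontal and vertical structures at all scales also drive Ziliotto's counterexample \cite{Z} for nonconvex Hamiltonians, and a grid of ranked lines appears in Aldous's road networks \cite{Al}.

\subsection*{The organization of the paper}
Section \ref{sec:main} contains the hypotheses, the statements and the classical tools. Section \ref{sec:ex} is devoted to examples, including the counterexample, and is not used afterwards. The pseudo-metric is constructed in Section \ref{sec:metric} and averaged in Section \ref{sec:avg}. Section \ref{sec:H} identifies the effective Hamiltonian and Section \ref{sec:proof} completes the proof.

\subsection*{Notations}
The open ball of radius $R$ about the origin is $B_R$. For a set $G$ and a function $d$ of two points we write $G_\eps=\eps G$ and $d_\eps(x,y)=\eps d(x/\eps,y/\eps)$. For an unbounded open set $U$, the class $\cS^\pm(U)$ consists of the locally Lipschitz $w:U\to\R$ with $\liminf_{y\in U,\,|y|\to\infty}\pm w(y)/|y|\ge0$. The variable $\omega$ is usually omitted.

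\section{Assumptions and Main Results}\label{sec:main}

\subsection*{The general random setting}
Let $(\tau_z)_{z\in\R^n}$ be a jointly measurable, measure preserving and ergodic action of $\R^n$ on a probability space $(\Omega,\cF,\bP)$. A random set is \emph{stationary} if it has the form $G(\omega)=\{x:\tau_x\omega\in\mathcal G\}$ with $\mathcal G\in\cF$, and its \emph{density} is $\bP[\mathcal G]$. A random function of one or two points is \emph{stationary} if replacing $\omega$ by $\tau_z\omega$ amounts to adding $z$ to each point.

\subsection*{The assumptions}
We keep the labels of \cite{CST}. Concerning the velocity we suppose that
\begin{enumerate}
\item[(A1)] $a:\R^n\times\Omega\to\R$ is measurable and stationary,
\item[(A2)] there are constants $A,L>0$ such that $|a|\le A$ and every $a(\cdot,\omega)$ is $L$-Lipschitz.
\end{enumerate}
For $x,y$ in a component $U$ of $\{a\ne0\}$, the \emph{travel time} is
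\[
d(x,y)=\inf\Big\{\int_\gamma\frac{ds}{|a|}:\ \gamma\text{ is a polygonal path in $U$ from $x$ to $y$}\Big\}.
\]
It is a finite, continuous metric on $U$, and $d(x,y)\ge|x-y|/A$. Concerning the components we suppose that
\begin{enumerate}
\item[(S1)] the unbounded components of $\{\pm a>0\}$ are stationary sets $U_i$, $i\in I^\pm$, of densities $\theta_i>0$,
\item[(S4)] for each $i\in I:=I^+\cup I^-$ and all small $\delta>0$, almost surely,
\begin{equation}\label{eq:S4}
\limsup_{y\in U_i^\delta,\ |y|\to\infty}\frac{d(z,y)}{|y|}<\infty .
\end{equation}
\end{enumerate}
Here $z$ is any point of $U_i$; the upper limit does not depend on it. The set $I$ is countable, and we take $I\subset\{1,2,\dots\}$. The zero set of $a$ and the bounded components together have density $\theta_0=1-\sum_{i\in I}\theta_i$. To them we assign $\bH_0=0$ and $\bu_0=u_0$.

In \cite{CST}, $(S4)$ is absent, $(S1)$ is required of all components, and it is also assumed that, for some $\delta_0>0$,
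\begin{enumerate}
\item[(A3)] every $a(\cdot,\omega)$ takes both signs,
\item[(S2)] $U_i^\delta$ is connected for $0<\delta<\delta_0$,
\item[(S3)] for $U_i$ unbounded, $|y|=1$ and $0<\delta<\delta_0$, the set $\{t\ge0:ty\notin U_i^\delta\}$ is a union of intervals whose endpoints $s_j,t_j$ satisfy $s_j/t_j\to1$ almost surely, uniformly in $y$ and $\delta$.\footnote{The intervals are written as open in \cite{CST}. Since their union is closed, the endpoints have to be disregarded.}
\end{enumerate}

\subsection*{The main results}

\begin{theorem}[The effective Hamiltonians]\label{thm:H}
Assume $(A1)$, $(A2)$, $(S1)$ and $(S4)$. For $i\in I^\pm$ there is a deterministic $\bH_i$ such that $\pm\bH_i$ is a norm on $\R^n$ and, almost surely, for all $p\in\R^n$,
\begin{equation}\label{eq:infsup}
\bH_i(p)=
\begin{cases}
\displaystyle\inf_{w\in\cS^+(U_i)}\ \esssup_{U_i}\ a\,|p+Dw|&\text{if }i\in I^+,\\[3mm]
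\displaystyle\sup_{w\in\cS^-(U_i)}\ \essinf_{U_i}\ a\,|p+Dw|&\text{if }i\in I^-.
\end{cases}
\end{equation}
If \eqref{eq:Lip} holds, then $w$ may be restricted to the globally Lipschitz members of $\cS^\pm(\R^n)$.
\end{theorem}

The last assertion is the formula of \cite[Section 2, Theorem 1]{CST}. The further constraint imposed there, $w+p\cdot y\in\mathcal L_\lambda$ for some $\lambda>0$, is met by every Lipschitz function.

\begin{theorem}[Homogenization]\label{thm:main}
Assume $(A1)$, $(A2)$, $(S1)$ and $(S4)$. On an event of full probability, the solutions of \eqref{eq:HJ} and \eqref{eq:eff} satisfy, for all uniformly continuous $u_0$, all $i\in I^\pm$ and all $\delta,R,T>0$,
\begin{gather}
\lim_{\eps\to0}\ \sup_{(U^\delta_{i,\eps}\cap B_R)\times[0,T]}|u^\eps-\bu_i|=0,\label{eq:unif}\\
\liminf_{\eps\to0}\ \inf_{(U_{i,\eps}\cap B_R)\times[0,T]}\pm(u^\eps-\bu_i)\ge0,\label{eq:side}\\
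u^\eps\stackrel{*}{\rightharpoonup}\bu:=\theta_0u_0+\sum_{i\in I}\theta_i\bu_i\quad\text{in }L^\infty(B_R\times(0,T)).\label{eq:weak}
\end{gather}
\end{theorem}

In particular, if $i\in I^+$ and $U_i^\delta$ has positive density, then the relaxed lower limit of $u^\eps$ over $U_{i,\eps}$ and its relaxed upper limit over $U_{i,\eps}^\delta$ both equal $\bu_i$, and symmetrically for $i\in I^-$. This is the form of the conclusion in \cite{CST}.

\begin{theorem}[Failure without $(S4)$]\label{thm:counter}
For $n=2$ there are a velocity satisfying $(A1)$--$(A3)$ and $(S1)$--$(S3)$, with $\{a>0\}$ and $\{a<0\}$ both connected, a Lipschitz $u_0$ and $T>0$ such that, almost surely, $u^\eps$ has no weak-$*$ limit in $L^\infty(B_{1/2}\times(0,T))$. Moreover, in $\{a>0\}$ and for small $\delta$, \eqref{eq:unif} holds for no continuous function $\bu_i$.
\end{theorem}

\subsection*{Some preliminary results}
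We use three classical facts.

\emph{The ergodic theorem} \cite[Section 7.1]{JKO}. If $G$ is a stationary set of density $\theta$, then almost surely ${\bf 1}_{G_\eps}\stackrel{*}{\rightharpoonup}\theta$ in $L^\infty(\R^n)$. If $\theta>0$, every ball therefore meets $G_\eps$ for small $\eps$, so that
\begin{equation}\label{eq:dense}
\lim_{\eps\to0}\ \sup_{x\in B_R}\dist(x,G_\eps)=0\qquad\text{for all }R>0.
\end{equation}

\emph{Kingman's theorem} \cite{K}. If $\sigma$ preserves $\bP$ and the integrable variables $X_k\ge0$ satisfy $X_{j+k}\le X_j+X_k\circ\sigma^j$, then $X_k/k$ converges almost surely.

\emph{Uniqueness and the control formula} \cite[Section III.3]{BCD}. Problem \eqref{eq:HJ} has at most one continuous viscosity solution. If $c\ge0$ is bounded and Lipschitz and $\mathcal K=-\mathcal K$ is compact and convex, then the unique solution of $u_t+c(x)\max_{v\in\mathcal K}v\cdot Du=0$ with datum $u_0$ is $u(x,t)=\inf u_0(\gamma(t))$. The infimum is over Lipschitz paths with $\gamma(0)=x$ and $\dot\gamma\in c(\gamma)\mathcal K$ a.e.

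\smallskip
Call a Lipschitz path \emph{admissible} if $|\dot\gamma|\le|a(\gamma/\eps)|$ a.e. By Gronwall's inequality, such a path is constant if it starts at a zero of $a(\cdot/\eps)$, and otherwise it never reaches one. Within a component, $d_\eps(x,y)$ is the infimum of the durations of the admissible paths from $x$ to $y$.

\begin{lemma}\label{lem:control}
Assume $(A2)$. If $a(x/\eps)\ge0$, then $u^\eps(x,t)=\inf u_0(\gamma(t))$, where $\gamma$ ranges over the admissible paths starting at $x$. If $a(x/\eps)\le0$, the same holds with a supremum.
\end{lemma}

\begin{proof}
Let $u^+$ and $u^-$ solve \eqref{eq:HJ} with $a$ replaced by $\max(a,0)$ and $\min(a,0)$. The control formula, applied to $u^+$ and $-u^-$, shows that the function described in the statement is $u=u^++u^--u_0$. It is continuous, and it equals $u^\pm$ in the open set $\{\pm a(\cdot/\eps)>0\}$, so it solves the equation there. If $a(x/\eps)=0$, then $u(x,\cdot)$ is constant. A test function touching $u$ at $(x,t)$ then has zero time derivative, and the equation holds at that point too. By uniqueness, $u=u^\eps$.
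\end{proof}

\section{Examples of random environments with and without $(S4)$}\label{sec:ex}

Both examples are built on $\Z^n$ and then translated by an independent vector $\xi$, uniform in $[0,1)^n$. This standard suspension turns an ergodic action of $\Z^n$ into an ergodic action of $\R^n$.

\begin{example}[\it Site percolation]
Let $n\ge2$ and color the unit cubes white or black independently, neither color having exactly the critical probability. As in \cite[Example 1]{CST}, let $a$ be the signed distance to the interface, truncated at $\pm1/2$. The components of $\{a\ne0\}$ correspond to the clusters. A supercritical color has a unique infinite cluster and a subcritical color has none, which gives $(S1)$.

If $y\in U_i^\delta$ lies in the cube with center $c$, then for $0\le s\le1$
\[
|a((1-s)y+sc)|\ge\max\big(\delta-s\sqrt n/2,\ s/2\big)\ge\delta/(1+\sqrt n).
\]
Thus $d(y,c)$ is bounded in terms of $\delta$ and $n$. The travel time between the centers of adjacent cubes of the cluster is $2$. Hence $(S4)$ follows from the theorem of Antal and Pisztora \cite{AP} (see \cite{DRS} for a version covering site percolation): almost surely, the graph distance from a fixed site of a supercritical infinite cluster to a site $y$ of that cluster is $O(|y|)$.
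\end{example}

\begin{example}[\it Two interlaced trees]\label{ex:trees}
Let $(\alpha_j)_{j\in\Z}$ and $(\beta_k)_{k\in\Z}$ be independent variables, uniform in $(0,1)$. After removing an invariant null set, both sequences have supremum $1$ on every half-line. Color the square $(j,k)+[0,1]^2$ as follows:
\begin{itemize}
\item if $\alpha_j>\beta_k$, its left half is white and its right half is black;
\item otherwise, its lower half is white and its upper half is black.
\end{itemize}
Let $b$ be the signed distance to the interface in the maximum norm, positive on the white side. It is $1$-Lipschitz and piecewise affine, and $|b|\le1$. To obtain $(S3)$ we distort the picture by a periodic shear. Put
\[
e=(1,20),\qquad e^\perp=(-20,1),\qquad g(r)=2\dist(r,\Z),\qquad\Psi(x)=x+g(e^\perp\cdot x)\,e.
\]
The map $\Psi$ commutes with integer translations and has the Lipschitz inverse $x\mapsto x-g(e^\perp\cdot x)e$. The velocity is
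\[
a=b\circ\Phi,\qquad\text{where }\Phi(x)=\Psi(x+\xi).
\]
Note that $|\Phi(x)-x|<22$.
\end{example}

\begin{proof}[\bf Proof of Theorem \ref{thm:counter}]
We use Example \ref{ex:trees}. The medium is ergodic, because translation by $(1,1)$ acts on the pairs $(\alpha_j,\beta_j)$ as a Bernoulli shift. Conditions $(A1)$--$(A3)$ are clear.
\smallskip

{\it Step 1: $(S1)$ and $(S2)$.} The lower left quarter of the square $(j,k)$ is always white. Call its center the \emph{node} $(j,k)$. Consider the walk which moves from this node one unit up if $\alpha_j>\beta_k$, and one unit to the right otherwise. Along its steps $b\ge1/4$.

Any two walks meet. Indeed, suppose that they start at indices in $[-N,N]^2$. Choose $\lambda<1$ larger than all $\alpha_j,\beta_k$ with $|j|,|k|\le N$, and let $j^*,k^*$ be the first indices beyond $N$ with $\alpha_{j^*}>\lambda$ and $\beta_{k^*}>\lambda$. Neither walk can leave column $j^*$ before reaching row $k^*$, or leave row $k^*$ before reaching column $j^*$. So both visit $(j^*,k^*)$.

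Now let $b(x)>0$, and join $x$ by a segment to the center of a white quarter containing it. Every black quarter is at distance at least $b(x)$ from $x$ in some coordinate. The distance in that coordinate is affine along the segment and is at least $1/4$ at the center. Hence $b\ge\min(b(x),1/4)$ on the segment. The center is either the node of its square or the midpoint of the step from that node.

It follows that $\{b>\delta\}$ is connected for $0\le\delta<1/4$. The same holds for $\{b<-\delta\}$, since reflecting through the origin and exchanging the colors gives a coloring of the same kind. As $\Phi$ is a homeomorphism, this proves $(S2)$. It also proves $(S1)$, the only components being $\{a>0\}$ and $\{a<0\}$.
\smallskip

{\it Step 2: $(S3)$.} We claim that every segment $\Sigma$ of length $3|e|$ meets both $\{a>1/8\}$ and $\{a<-1/8\}$. We may take $\xi=0$. In the coordinates $r=e^\perp\cdot x$ and $s=e\cdot x/|e|^2$, the shear is $(r,s)\mapsto(r,s+g(r))$.

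There is a subsegment on which $r$ oscillates by at most $2$ and $s+g(r)$ by at least $1$. If $r$ oscillates by at most $2$ on $\Sigma$, then $s$ oscillates by at least $2$, and $\Sigma$ itself will do. Otherwise $\Sigma$ contains a subsegment on which $g(r)$ rises linearly from $0$ to $1$ and another on which it falls linearly from $1$ to $0$. Since $s$ is monotone along $\Sigma$, one of these will do.

Thus $\Psi(\Sigma)$ passes within $2/|e|<1/10$ of every point of some translate of $[0,1]e$. Modulo $\Z^2$, this translate cuts each horizontal circle in $20$ equally spaced points, so it passes within $1/40$ of every point of the torus. Consequently $\Psi(\Sigma)$ is at distance less than $1/8$ from both $(\frac14,\frac14)+\Z^2$, where $b\ge1/4$, and $(\frac34,\frac34)+\Z^2$, where $b\le-1/4$. This proves the claim.

Take $\delta_0=1/8$. For either component, each ray carries infinitely many of the intervals in $(S3)$, and $t_j-s_j\le3|e|$. Every ball is covered by finitely many convex polygons on which $a$ is affine, so the number of intervals meeting a bounded set is bounded independently of $y$ and $\delta$. Therefore $t_j\to\infty$ and $s_j/t_j\to1$, uniformly in $y$ and $\delta$.
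\smallskip

{\it Step 3: oscillation.} Set
\[
u_0(x)=-\max(x_1-3,0),\qquad\kappa=4\operatorname{Lip}(\Psi^{-1})\ge4,\qquad T=11\kappa,
\]
and fix an integer $M\ge T+1$. Among the $\alpha_j,\beta_k$ with $|j|,|k|\le MN$, consider the largest. Let $E_N$ be the event that it is an $\alpha_j$ with $N\le j<2N$, and $F_N$ the event that it is a $\beta_k$ with $N\le k<2N$. Each has probability $N/(4MN+2)$, so each occurs infinitely often with positive probability. A given finite permutation of the variables leaves $E_N$ and $F_N$ unchanged for large $N$. By the Hewitt--Savage zero-one law, almost surely both occur infinitely often.

Let $N$ be large, $\eps=1/N$, $x\in B_{1/2}$ and $t\le T$. We apply Lemma \ref{lem:control}, which gives in particular $u^\eps\le0$.

On $E_N$, the segment $\{j+\frac34\}\times[-MN,MN]$ is black. If $a(Nx)>0$ and $\gamma$ is admissible and starts at $x$, then up to time $T$ the path $\Phi(N\gamma)$ stays in $\{b>0\}\cap B_{MN}$. It therefore stays to the left of the segment, whence $\gamma_1<3$ and $u^\eps(x,t)=0$. If $a(Nx)\le0$, then $u^\eps(x,t)\ge u_0(x)=0$. So
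\[
u^\eps=0\quad\text{in }B_{1/2}\times[0,T]\quad\text{on }E_N.
\]

On $F_N$, let $a(Nx)>1/8$. Join $\Phi(Nx)$ to the node of its square as in Step 1, and follow the walk for $9N$ steps. The walk starts at indices in $(-N,N)^2$ and cannot rise above row $k<2N$. Hence it makes at least $6N$ steps to the right. The preimage of this path under $\Phi$ takes time at most $(9N+2)\kappa$ and ends at a point whose first coordinate exceeds $4N$. So
\[
u^\eps\le-1\quad\text{in }\big(\{a>1/8\}_\eps\cap B_{1/2}\big)\times[10\kappa,T]\quad\text{on }F_N.
\]

The set $\{a>1/8\}$ has positive density. By the ergodic theorem, the integral of $u^\eps$ over $B_{1/2}\times(0,T)$ stays below a negative constant along one sequence $\eps\to0$, while it vanishes along another. In view of \eqref{eq:dense}, the last two displays also rule out \eqref{eq:unif} for $\delta\le1/8$.
\end{proof}

In two dimensions, $(S4)$ is forced by the conclusion whenever the effective Hamiltonian is nondegenerate.

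\begin{proposition}\label{prop:nec}
Let $n=2$, assume $(A2)$ and fix $\omega$. Suppose that, in an unbounded component $U$ of $\{a\ne0\}$, \eqref{eq:unif} holds for all $u_0,\delta,R,T$, with a continuous effective Hamiltonian which has the sign of $a$ in $U$ and satisfies $|\bH(p)|\ge c|p|$ for some $c>0$. Then \eqref{eq:S4} holds in $U$ for all small $\delta$.
\end{proposition}

\begin{proof}
We may assume that $a>0$ in $U$, $c\le A$ and $\delta\le c/30$. Put $h=1/(10A)$. For $u_0=|\cdot-q|$, comparison with $u_t+c|Du|=0$ shows that the effective solution is nonpositive at $(x,h)$ if $|x-q|\le ch$. The solutions are $1$-Lipschitz in $q$, so \eqref{eq:unif} is uniform for bounded $q$.

Hence, for small $\eps$, every $x\in U_\eps^\delta\cap B_6$ and every unit vector $v$, some admissible path of duration $h$ leads from $x$ to within $\delta h$ of $x+chv$. Stop it at the last time when $a(\gamma/\eps)\ge2\delta$, or at time $0$ if there is none. It then ends in $U^\delta_\eps$, within $3\delta h\le ch/10$ of $x+chv$.

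Repeat this $k=\lceil4/(ch)\rceil$ times, starting with $|x|\le1$. Since $4\le kch\le4.1$, the resulting path stays in $B_6$ and within $0.51$ of the line $x+\R v$, and it advances by at least $3.6$ in the direction $v$.

Let $x,y\in U^\delta_\eps$ with $|x|,|y|\le1$. The two paths from $x$ with $v=\pm(1,0)$ cross $[-2,2]^2$ from left to right. The two paths from $y$ with $v=\pm(0,1)$ cross it from bottom to top. The crossings intersect, so $d_\eps(x,y)\le2kh\le9/c$. After rescaling, the upper limit in \eqref{eq:S4} is at most $9/c$.
\end{proof}

\section{The Metric Problem}\label{sec:metric}

From now on $(A1)$, $(A2)$, $(S1)$ and $(S4)$ are in force. We fix $i\in I^+$ and drop the index. The case $i\in I^-$ follows on replacing $(a,u_0,u^\eps)$ by $(-a,-u_0,-u^\eps)$ and, in \eqref{eq:infsup}, $(p,w)$ by $(-p,-w)$.

Let $\delta$ be so small that $V=U^\delta$ has positive density and \eqref{eq:S4} holds. The upper limit in \eqref{eq:S4} is invariant under $(\tau_z)$. By ergodicity it is smaller than a deterministic constant $C$ on an invariant event of full probability, to which we restrict ourselves. Define
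\begin{align*}
K(x)&=\sup_{y\in V}\big(d(x,y)-C|x-y|\big)&&\text{for }x\in V,\\
f_z(x)&=\inf_{y\in V}\big(d(z,y)+C|x-y|\big)&&\text{for }z\in V,\ x\in\R^n,\\
m(x,y)&=\sup_{z\in V}|f_z(x)-f_z(y)|&&\text{for }x,y\in\R^n.
\end{align*}
The functions $K$ and $m$ are stationary. They are measurable because $V$ is open and $d$ is continuous, so that rational points suffice in each supremum and infimum.

\begin{lemma}[A Lipschitz pseudo-metric close to $d$]\label{lem:ext}
The function $m$ is a pseudo-metric on $\R^n$ with $m(x,y)\le C|x-y|$. The function $K$ is finite and nonnegative and, for $x,y\in V$,
\begin{gather}
K(x)\le2K(y)+2C|x-y|,\label{eq:K}\\
|d(x,y)-m(x,y)|\le K(x)+K(y).\label{eq:dm}
\end{gather}
\end{lemma}

\begin{proof}
Each $f_z$ is $C$-Lipschitz, which gives the first assertion. The expression $d(x,y)-C|x-y|$ vanishes at $y=x$ and is negative for large $y\in V$. It is bounded on bounded parts of $V$, since $\overline V\subset U$. Thus $0\le K<\infty$.

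The triangle inequality gives $K(x)\le K(y)+d(x,y)+C|x-y|$. Since $d(x,y)\le K(y)+C|x-y|$, we obtain \eqref{eq:K}.

In the definition of $f_z(x)$, use $C|x-y|\ge d(x,y)-K(x)$ for a lower bound and $y=x$ for an upper bound. This gives
\begin{equation}\label{eq:f}
d(z,x)-K(x)\le f_z(x)\le d(z,x)\qquad\text{for }x,z\in V.
\end{equation}
As $d(x,y)=\sup_{z\in V}|d(z,x)-d(z,y)|$, \eqref{eq:dm} follows.
\end{proof}

\section{The Homogenization of the Metric Problem}\label{sec:avg}

\begin{theorem}[Averaging of the travel time]\label{thm:metric}
There is a deterministic norm $\om\ge|\cdot|/A$ such that, almost surely, for all $\delta,R>0$,
\begin{gather}
\lim_{\eps\to0}\ \sup_{x,y\in U^\delta_\eps\cap B_R}|d_\eps(x,y)-\om(y-x)|=0,\label{eq:shape}\\
\liminf_{\eps\to0}\ \inf_{x,y\in U_\eps\cap B_R}\big(d_\eps(x,y)-\om(y-x)\big)\ge0.\label{eq:lower}
\end{gather}
\end{theorem}

We first isolate the observation which is used twice. It requires no integrability.

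\begin{lemma}[Sublinearity]\label{lem:sub}
Let $W$ be a stationary set of positive density and $F:W\to[0,\infty)$ a stationary function. Suppose that $F(x)\le c\,(F(y)+|x-y|)$ for some constant $c$ and all $x,y\in W$. Then, almost surely, $\eps F(\cdot/\eps)\to0$ uniformly on $W_\eps\cap B_R$ for every $R$.
\end{lemma}

\begin{proof}
For $M$ large, $G=\{y\in W:F(y)\le M\}$ has positive density. For $x\in W_\eps$ we have $\eps F(x/\eps)\le c\,(\eps M+\dist(x,G_\eps))$, and \eqref{eq:dense} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:metric}]
Let $\delta$, $V$, $C$, $K$ and $m$ be as in Section \ref{sec:metric}.
\smallskip

{\it Step 1: the limit from the origin.} By Kingman's theorem with $\sigma=\tau_v$, almost surely $m(0,kv)/k$ converges for every $v\in\Q^n$. Since $m$ is $C$-Lipschitz in each variable, $m(0,tv)/t$ converges as $t\to\infty$, locally uniformly in $v\in\R^n$. The limit $\om(v)$ is $C$-Lipschitz and positively homogeneous. It is invariant under $(\tau_z)$, because $|m(z,z+tv)-m(0,tv)|\le2C|z|$, and so it is deterministic. Thus, almost surely,
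\begin{equation}\label{eq:origin}
m(0,y)=\om(y)+o(|y|)\qquad\text{as }|y|\to\infty.
\end{equation}

{\it Step 2: all starting points.} For rational $\eta>0$ consider the nonnegative stationary function
\[
K_\eta(x)=\sup_{y\in\R^n}\big(|m(x,y)-\om(y-x)|-\eta|y-x|\big).
\]
It is a supremum of $(2C+\eta)$-Lipschitz functions, and it is finite at $0$ by \eqref{eq:origin}. Hence it is Lipschitz, and Lemma \ref{lem:sub} applies with $W=\R^n$. For $x,y\in B_R$,
\[
|m_\eps(x,y)-\om(y-x)|\le\eps K_\eta(x/\eps)+2R\eta.
\]
Letting $\eps\to0$ and then $\eta\to0$, we find that $m_\eps(x,y)\to\om(y-x)$ locally uniformly. In particular, $\om$ is even and subadditive.

By \eqref{eq:K}, Lemma \ref{lem:sub} also applies to $K$ with $W=V$, and then \eqref{eq:dm} yields \eqref{eq:shape}. In view of \eqref{eq:dense}, \eqref{eq:shape} determines $\om$ and shows that $\om\ge|\cdot|/A$. The sets $U^\delta$ increase as $\delta$ decreases. Therefore $\om$ does not depend on $\delta$, and a sequence $\delta\to0$ gives \eqref{eq:shape} for all $\delta$ on a single event.
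\smallskip

{\it Step 3: up to the boundary.} Fix $\delta$ such that $\om(v)\le|v|/(2\delta)$ for all $v$. Let $\gamma$ be an admissible path of duration $t$ from $x$ to $y$, where $x,y\in U_\eps\cap B_R$. We must show that $\om(y-x)\le t+o(1)$, uniformly in $\gamma$.

This is clear if $t\ge R/\delta$, or if $a(\gamma/\eps)<2\delta$ throughout. Otherwise $\gamma$ stays in $B_{R+AR/\delta}$, and there are a first time $t_1$ and a last time $t_2$ at which $a(\gamma/\eps)\ge2\delta$. Outside $[t_1,t_2]$ the speed is at most $2\delta$, while \eqref{eq:shape} applies to $\gamma(t_1),\gamma(t_2)\in U^\delta_\eps$. Hence
\[
\om(y-x)\le t_1+\om\big(\gamma(t_2)-\gamma(t_1)\big)+(t-t_2)\le t+o(1).\qedhere
\]
\end{proof}

\section{The Effective Hamiltonian}\label{sec:H}

We define $\bH$ as the norm dual to $\om$,
\[
\bH(p)=\max\{p\cdot v:\ \om(v)\le1\}.
\]
By the control formula, the solution of \eqref{eq:eff} is
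\begin{equation}\label{eq:HL}
\bu_i(x,t)=\min\{u_0(y):\ \om(y-x)\le t\}.
\end{equation}
Nothing else from this section is needed for the convergence of $u^\eps$.

\begin{proof}[\bf Proof of Theorem \ref{thm:H}]
Fix a small $\delta$ and $z\in V=U^\delta$. Suppose that $w\in\cS^+(U)$ and $a|p+Dw|\le\mu$ a.e.\ in $U$. Mollifying $w$ near a path and integrating along it, we get
\[
p\cdot(y-z)+w(y)-w(z)\le\mu\,d(z,y)\qquad\text{for }y\in U.
\]
Given $v\ne0$, use \eqref{eq:dense} to choose $y=y_\eps\in V$ with $\eps y_\eps\to v$. Multiplying by $\eps$ and using \eqref{eq:shape}, we obtain $p\cdot v\le\mu\,\om(v)$. Hence $\bH(p)\le\mu$.

Conversely, let $\mu=\bH(p)$ and $w(y)=\mu\,d(z,y)-p\cdot y$. Then $w$ is locally Lipschitz and $a|p+Dw|\le\mu$ a.e.\ in $U$. By \eqref{eq:lower} with $\eps=1/|y|$,
\[
w(y)\ge\mu\,\om(y)-p\cdot y-o(|y|)\ge-o(|y|).
\]
So $w\in\cS^+(U)$, and \eqref{eq:infsup} follows.

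Finally assume \eqref{eq:Lip}, and form $K$ and $f_z$ with $C=1/\delta+\eta$. Then $K=0$, so by \eqref{eq:f} the globally Lipschitz function $\widetilde w(y)=\mu f_z(y)-p\cdot y$ equals $w$ in $V$. It belongs to $\cS^+(\R^n)$, since $\dist(y,V)=o(|y|)$. Almost everywhere in $U\setminus V$ we have $a|p+D\widetilde w|\le\delta C\mu=(1+\delta\eta)\mu$. It remains to let $\delta\to0$.
\end{proof}

\section{The Proof of Homogenization}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
For integers $k\ge1$ put $G_i^k=U_i^{1/k}$ if $i\in I$, and let $G_0^k$ be the union of $\{a=0\}$ and the components of diameter at most $k$. These sets are stationary, and their densities $\theta_i^k$ increase to $\theta_i$. We work on the event on which Theorem \ref{thm:metric} holds for every $i\in I$ and the ergodic theorem holds for every $G_i^k$. It has full probability and does not depend on $u_0$.

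In the first two steps we fix $i\in I^+$ and $\eta>0$, and write $U=U_i$. For $x\in U_\eps\cap B_R$ and $t\le T$, Lemma \ref{lem:control} gives
\begin{equation}\label{eq:ue}
u^\eps(x,t)=\inf\{u_0(y):\ y\in U_\eps,\ d_\eps(x,y)\le t\}.
\end{equation}
All the competitors in \eqref{eq:HL} and \eqref{eq:ue} lie in $B_{R+AT}$, and the estimates below are uniform in $(x,t)$.
\smallskip

{\it Step 1: the lower bound.} For small $\eps$, \eqref{eq:lower} shows that every competitor in \eqref{eq:ue} satisfies $\om(y-x)\le t+\eta$. Hence
\[
u^\eps(x,t)\ge\bu_i(x,t+\eta).
\]
Since $\bu_i$ is uniformly continuous, \eqref{eq:side} follows.
\smallskip

{\it Step 2: the upper bound.} We may decrease $\delta$ so that $U^\delta$ is one of the sets $G_i^k$ and has positive density. Let $x\in U_\eps^\delta\cap B_R$. If $t\le\eta$, then $u^\eps(x,t)\le u_0(x)=\bu_i(x,0)$. If $t>\eta$, let $y$ be a minimizer for $\bu_i(x,t-\eta)$. By \eqref{eq:dense} there is $y_\eps\in U_\eps^\delta$ with $|y_\eps-y|=o(1)$. By \eqref{eq:shape}, $d_\eps(x,y_\eps)\le t-\eta+o(1)\le t$ for small $\eps$. Therefore
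\[
u^\eps(x,t)\le u_0(y_\eps)\le\bu_i(x,t-\eta)+o(1).
\]
As $\eta$ is arbitrary, this and Step 1 prove \eqref{eq:unif}.
\smallskip

{\it Step 3: the weak limit.} An admissible path starting in $G^k_{0,\eps}$ stays within $\eps k$ of its starting point. Together with \eqref{eq:unif}, this shows that $u^\eps-\bu_i\to0$ uniformly on $(G^k_{i,\eps}\cap B_R)\times[0,T]$ for every $i\in I\cup\{0\}$ and every $k$.

On $Q=B_R\times(0,T)$, the functions $u^\eps$ and $\bu_i$ are bounded by $M=\sup_{B_{R+AT}}|u_0|$. Let $\phi\in L^1(Q)$. Split $B_R$ into the disjoint sets $G_{i,\eps}^k$ with $i\le k$ and a remainder, and apply the ergodic theorem to each piece. We obtain
\[
\limsup_{\eps\to0}\Big|\int_Q\phi\,(u^\eps-\bu)\,dx\,dt\Big|\le2M\|\phi\|_{L^1(Q)}\Big(1-\sum_{i\le k}\theta_i^k\Big).
\]
The right-hand side tends to $0$ as $k\to\infty$, which proves \eqref{eq:weak}.
\end{proof}

\end{document}
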